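# The rank parity function modulo powers of every prime $p\ge5$, with a closed formula for $p=5$ and $7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen and Garvan proved congruences modulo powers of 5 and 7 between two coefficients of Ramanujan's mock theta function $f(q)$, and likewise for $\omega(q)$. We evaluate each coefficient separately, to the same modulus, in terms of class numbers and $p$-adic logarithms. We extend their congruence modulo powers of 7, with the same exponent, to a linear recurrence for every prime $p\ge5$. We also prove that their exponent for 7 is best possible.

## 1. Introduction

Let
$$f(q)=\sum_{n\ge0}\frac{q^{n^2}}{(-q;q)_n^2}=\sum a_f(n)q^n,\qquad 
\omega(q)=\sum_{n\ge0}\frac{q^{2n(n+1)}}{(q;q^2)_{n+1}^2}=\sum a_\omega(n)q^n .$$
The *rank parity function* $a_f(n)$ is the number of partitions of $n$ with even rank minus the number with odd rank.

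Call $N>0$ *admissible* if $N\equiv 8,20$ or $23\pmod{24}$, and put
$$c(24n-1)=a_f(n),\qquad c(12n+8)=2(-1)^{n+1}a_\omega(n).$$
Throughout, $p\ge5$ is prime, $v$ is the $p$-adic valuation, and $\chi=\left(\frac{-3}{\cdot}\right)$. Define $\delta_\alpha$ by $0<\delta_\alpha<p^\alpha$ and $24\delta_\alpha\equiv1\pmod{p^\alpha}$.

### Previous results

The main theorem of Chen, Chen and Garvan [CCG2, Theorem 1.4] is
$$a_f(7^\alpha n+\delta_\alpha)\equiv a_f(7^{\alpha-2}n+\delta_{\alpha-2})\pmod{7^{\lfloor(\alpha-1)/2\rfloor}}\qquad(\alpha\ge3).\tag{1.1}$$
They also treat the prime 5 and the function $\omega$ [CCG1], [CCG2, Theorem 1.5], and they credit Fricke with observing these congruences independently. Together, their results say that for $p\in\{5,7\}$ and admissible $N$ divisible by $p$,
$$c(p^2N)\equiv\chi(p)c(N)\pmod{p^{\kappa_p(N)}},\qquad 
\kappa_5(N)=\Big\lfloor \frac{v(N)}2\Big\rfloor+1,\quad \kappa_7(N)=\Big\lceil \frac{v(N)}2\Big\rceil.\tag{1.2}$$
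(For $\omega$ and $p=7$, [CCG2] prints the opposite sign. Theorem 1 below and $a_\omega(4)=6$ show that the sign in (1.2) is correct.)

To my knowledge these are the strongest known results of this kind for $f$ and $\omega$. The closest related work is as follows.

- Wang [W1] proves relations like (1.2) for general primes, but only in weight at least $3/2$. The functions $f$ and $\omega$ have weight $1/2$.
- Guerzhoy [G] relates $p$-adic limits of traces of singular moduli to class numbers, again in weight $3/2$.
- Berg et al. [B+] obtain congruences for $f$ and $\omega$ along a fixed square class of $N$.
- Ramanujan-type congruences are known to exist for $f$ and $\omega$, and Waldherr [Wa] gave explicit ones for $\omega$ modulo 5. See [W2], which also rules them out on progressions of step $p$.

### New results

Fix embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and $\mathbb C_p$, and put $\sqrt{-N}=i\sqrt N$. For admissible $N$, the prime 3 splits in the quadratic order $\mathcal O_N$ of discriminant $-N$. Let $\mathfrak p_N$ be the prime above 3 that contains $\sqrt{-N}-1$. Choose $k\ge1$ with $\mathfrak p_N^k=\pi\mathcal O_N$, and set
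$$\mathcal L_p(N)=\frac{\log_p(\pi/\bar\pi)}{k\sqrt{-N}\,\log_p3}.$$
This is independent of $k$ and $\pi$. It is fixed by conjugation, so it lies in $\mathbb Q_p$.

Let $H(N)$ be the Hurwitz class number, taken to be zero if $-N$ is not a discriminant. Put $H^*(N)=H(N)$ for odd $N$ and $H^*(N)=\frac12H(N)+H(N/4)$ for even $N$. Define
$$\Phi_p(N)=4\,\frac{H^*(p^2N)-H^*(N)}{p-1}\,\mathcal L_p(N).$$
We show in §2 that
$$\Phi_p(p^2N)=\chi(p)\Phi_p(N).\tag{1.3}$$

**Theorem 1 (closed formula).** *Let $p\in\{5,7\}$. For every admissible $N$ divisible by $p$,*
$$c(N)\equiv\Phi_p(N)\pmod{p^{\kappa_p(N)}}.$$

By (1.3) this implies (1.2), and it evaluates both sides of (1.2). For example, take $N=119$. Then $H(119)=10$ and $\pi=107-20\sqrt{-119}$, with $k=10$. One finds $\Phi_7(119)\equiv3\pmod 7$, and indeed $a_f(5)=3$.

For general $p$, let $S_p^*$ be the subspace of $S_{p-1}(\Gamma_0(6))$ on which the Atkin–Lehner involutions act by $W_2=\left(\frac2p\right)$ and $W_3=-\left(\frac3p\right)$. Its dimension is
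$$d_p=\tfrac14\left(p-4+\left(\tfrac{-2}p\right)-\left(\tfrac{-3}p\right)-\left(\tfrac{-6}p\right)\right),$$
which is zero exactly for $p=5,7$.

**Theorem 2 (all primes).** *For every prime $p\ge5$ there is a monic polynomial $Q_p(x)=\sum\gamma_jx^j\in\mathbb Z_p[x]$, with $d_p\le\deg Q_p<p$, such that*
$$\sum_j\gamma_j\,\chi(p)^j\,c(p^{2j}N)\equiv Q_p(1)\,\Phi_p(N)\pmod{p^{\lceil v(N)/2\rceil}}\tag{1.4}$$
*for every admissible $N$ divisible by $p$. Modulo $p$, $Q_p$ is a power of $x$ times the characteristic polynomial of $T_p$ on $S_p^*$. If $p\nmid\det(T_p|S_p^*)$, then $\deg Q_p=d_p$. In particular $Q_5=Q_7=1$.*

Write $(x-1)Q_p(x)=\sum\beta_jx^j$. Comparing (1.4) at $N$ and $p^2N$ gives
$$\sum_j\beta_j\,\chi(p)^j\,a_f\big(p^{\alpha-2+2j}n+\delta_{\alpha-2+2j}\big)\equiv0\pmod{p^{\lfloor(\alpha-1)/2\rfloor}}$$
for all primes $p\ge5$, all $\alpha\ge3$ and all $n\ge0$. The case $p=7$ is exactly (1.1).

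**Theorem 3 (sharpness).** *For every $m\ge1$, each of the sets $\{23,575\}$ and $\{8,200\}$ contains an $N_0$ such that*
$$c(7^{2m+2}N_0)\not\equiv c(7^{2m}N_0)\pmod{7^{m+1}}.$$
*In particular, the exponent in (1.1) cannot be increased for any $\alpha$.*

**Corollary 4.** *Let $p\in\{5,7\}$ and let $N$ be admissible.*

1. *The sequence $\chi(p)^mc(p^{2m}N)$ converges in $\mathbb Z_p$ to $\Phi_p(N)$, and this limit is transcendental.*
2. *Suppose $p\mid N$, and let $\ell\nmid 6p$ be a prime with $\ell^2\nmid N$. Then*
$$\chi(\ell)\,\ell\,c(\ell^2N)\equiv\left(\ell+1-\left(\tfrac{-N}\ell\right)\right)c(N)\pmod{p^{\kappa_p(N)}}.$$

Part 2 gives explicit Ramanujan-type congruences modulo every power of 5 and 7. If $\ell\ge5$ is any prime with $\ell\equiv-2\pmod{p^k}$, then $p^k\mid c(\ell^2N)$ whenever $p^{2k-1}\mid N$ and $\left(\frac{-N}\ell\right)=-1$. For instance,
$$a_f(875n+299)\equiv a_f(875n+649)\equiv a_\omega(875n+641)\equiv a_\omega(875n+816)\equiv0\pmod7 .$$

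### Method and scope

Bruinier and Schwagenscheidt [BS] express $c(N)$ as a trace of CM values of one modular function $F$. We iterate $U_p$ on $F$ and compare the result with the $p$-adic logarithm of a modular unit. The idea of studying such traces through $p$-adic geometry is due to Edixhoven [E]. The estimates for $U_p$ follow Katz [K] and Wan [Wan].

The results of [CCG1, CCG2] are used only to gain the last factor of 5 in Theorem 1 when $v(N)$ is even. In particular, we obtain a new proof of (1.1). We do not claim that $Q_p$ has minimal degree, and we do not treat the crank.

## 2. CM points

Let $X=X_0(6)$. It has genus 0, no elliptic points, and four cusps, which the Atkin–Lehner group permutes transitively. Its other points classify triples $(E,C_2,C_3)$, where $C_m$ is a subgroup of order $m$ of the elliptic curve $E$. The point $\tau$ corresponds to $(\mathbb C/\langle\tau,1\rangle,\langle\frac12\rangle,\langle\frac13\rangle)$.

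Call a function $g$ *odd* if $g|W_2=g$ and $g|W_3=-g$. The modular unit
$$t=\left(\frac{\eta(\tau)\eta(2\tau)}{\eta(3\tau)\eta(6\tau)}\right)^4$$
satisfies $t|W_2=t$ and $t|W_3=81/t$. Hence
$$F=t-81/t=q^{-1}-4-83q-296q^2-\cdots$$
is odd. Comparing principal parts shows that it is the function called $F$ in [BS]. By their expansions at the cusps, $t^{\pm1}$ are integral over $\mathbb Z[1/6][j]$. So $t$ is a $p$-adic unit at every point of good reduction.

Consider positive definite integral forms $[a,b,c]$ of discriminant $-N$ with $6\mid a$, not necessarily primitive. Each gives a point $\tau=(-b+\sqrt{-N})/2a$ of $X$. Let $\operatorname{tr}(N,r)$ be the sum of $F$ over the points with $b\equiv r\pmod{12}$. The involutions $W_6$ and $W_2$ give $\operatorname{tr}(N,-r)=-\operatorname{tr}(N,r)$ and $\operatorname{tr}(N,7)=\operatorname{tr}(N,1)$.

In this notation, [BS, Theorem 3.1] states that
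$$\operatorname{tr}(N,1)=-\sqrt{-N}\,a_f(n)\quad(N=24n-1),\qquad 
\operatorname{tr}(N,r)=4\sqrt{-N}\,a_\omega(n)\quad(N=12n+8),$$
where $r=4$ for even $n$ and $r=2$ for odd $n$. Their proof is an identity of generating functions and includes $N=8$.

Let $Z(N)\subset X$ be the set of these points with $b\equiv1\pmod3$. The formulas combine to
$$\sum_{P\in Z(N)}F(P)=-2\sqrt{-N}\,c(N).\tag{2.1}$$

**Lemma 2.1.** *The set $Z(N)$ consists of the triples for which $\mathcal O_N\subset\operatorname{End}E$, $C_2$ is $\mathcal O_N$-stable, and $C_3=E[\mathfrak p_N]$. It has $2H^*(N)$ elements.*

*Proof.* The order $\mathcal O_N$ preserves $\langle\tau,1\rangle$ exactly when $\tau$ comes from a form $[a,b,c]$ of discriminant $-N$, and then $\mathcal O_N=\mathbb Z[a\tau]$. The element $a\tau$ preserves $\langle\frac16\rangle$ exactly when $6\mid a$, and in that case kills it. It then lies in $\mathfrak p_N$ exactly when $b\equiv1\pmod 3$. This proves the first claim.

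Since 3 splits in $\mathbb Q(\sqrt{-N})$, the only units are $\pm1$. So there are $H(N)$ curves $E$. For odd $N$ the prime 2 splits, and each curve has two stable subgroups $C_2$. For even $N$ each curve has one, unless $\mathcal O_N$ acts on $E[2]$ by scalars. That happens for $H(N/4)$ curves, and each of these has three. ∎

### The isogeny tower

Let $\ell\ge5$ be prime and let $N$ be admissible with $\ell^2\nmid N$. Put $Z_m=Z(\ell^{2m}N)$ if $\chi(\ell)^m=1$, and $Z_m=W_3Z(\ell^{2m}N)$ otherwise. Since $W_3$ interchanges the two primes above 3, all the $Z_m$ correspond to the same prime. Thus $Z_0\subset Z_1\subset\cdots$.

Put $Y_0=Z_0$ and $Y_m=Z_m\setminus Z_{m-1}$. On $Y_m$ the conductor of $\operatorname{End}E$ is exactly divisible by $\ell^m$. The standard classification of $\ell$-isogenies of CM curves is as follows.

- From a point of $Y_m$ with $m\ge1$, one isogeny *ascends* to $Y_{m-1}$, and the other $\ell$ *descend* to $Y_{m+1}$.
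- From a point of $Y_0$, exactly $1+\left(\frac{-N}\ell\right)$ isogenies stay in $Y_0$, and the others descend to $Y_1$.

All automorphism groups are $\{\pm1\}$. So, by duality, each point of $Y_{m+1}$ is reached by exactly one descending isogeny. In particular,
$$|Y_{m+1}|=\ell^m\left(\ell-\left(\tfrac{-N}\ell\right)\right)|Y_0|.\tag{2.2}$$

The number $k^{-1}\log_p(\pi/\bar\pi)$ depends only on the field and the chosen prime above 3. Hence, for every admissible $N$,
$$\mathcal L_p(\ell^2N)=\chi(\ell)\,\ell^{-1}\mathcal L_p(N).\tag{2.3}$$
Equations (2.2) and (2.3) with $\ell=p$ give (1.3).

**Lemma 2.2.** *The average of $\log_p(t/9)$ over each $Y_m$ is $-2\sqrt{-N}\,\mathcal L_p(N)\log_p3$.*

*Proof.* Let $\mathfrak p=\mathfrak p_N\cap\mathcal O_{\ell^{2m}N}$ and $\mathfrak p^k=(\pi)$. Represent a point of $Y_m$ by lattices $L\subset L'$, with $E=\mathbb C/L$ and $C_2=L'/L$. The map $\sigma:(L,L')\mapsto(\mathfrak p^{-1}L,\mathfrak p^{-1}L')$ permutes $Y_m$.

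The lattices $L,L',\mathfrak p^{-1}L,\mathfrak p^{-1}L'$ are $\langle\tau,1/n\rangle$ for $n=1,2,3,6$. The discriminant $\Delta$ is homogeneous of degree $-12$, so
$$(t/9)^6=3^{12}\,\frac{\Delta(L)\Delta(L')}{\Delta(\mathfrak p^{-1}L)\Delta(\mathfrak p^{-1}L')}.$$
The product of this over $P,\sigma P,\dots,\sigma^{k-1}P$ telescopes to $3^{12k}\pi^{-24}=(\bar\pi/\pi)^{12}$. Take logarithms and average over $P$. ∎

## 3. The operator $U$ in weight zero

Let $M_k$ denote the modular forms of weight $k$ on $\Gamma_0(6)$ with coefficients in $\mathbb Z_p$. The Atkin–Lehner group preserves $M_k$. For a character $\psi$ of this group, write $\psi(m)=\psi(W_m)$.

**Lemma 3.1.** *Let $k\ge4$ be even. The $\psi$-eigenspace of $M_k$ contains a form with unit constant term. Its cuspidal part has rank*
$$\tfrac14\big(k-3+(-1)^{k/2}(\psi(2)+\psi(3)+\psi(6))\big)\le k/4 .$$

*Proof.* For $\psi\ne1$, the weight 2 form $\sum_{m\mid6}\psi(m)\,mE_2(m\tau)$ has character $\psi$. The constant terms of these three forms are $-6,-4,2$. Every character occurs among their monomials of any given degree at least 2. This proves the first claim.

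Over $\mathbb Q$ the three forms embed $X$ as a conic. So they generate the ring of even weight forms, subject to one quadratic relation. This relation is invariant, since otherwise it would be a monomial. The traces of $W_m$ ($m>1$) in weights $0,2,4,\dots$ therefore have generating function
$$\frac{1-z^2}{(1-z)(1+z)^2}=\frac1{1+z}.$$
The cusp forms have dimension $k-3$, and the quotient by them is the regular representation. The rank formula follows. ∎

In particular, $\dim S_p^*=d_p$.

### Standard facts

The form
$$A=\tfrac14\sum_{m\mid 6}\left(\tfrac mp\right)m^{(p-1)/2}E_{p-1}(m\tau)$$
satisfies $A\equiv1\pmod p$ and $A|W_m=\left(\frac mp\right)A$. It is a lift of the Hasse invariant.

Identify $X$ with $X_1(6)$, which is smooth over $\mathbb Z_p$. For $P\in X(\mathbb C_p)$, let $h(P)=\min(1,v(A(P)))$ be the Hasse valuation. For rational $0\le r<1$, put
$$X[r]=\{P:h(P)\le r\},\qquad v_r(g)=\inf_{P\in X[r]}v(g(P)).$$
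All analytic functions below are defined over $\mathbb Q_p$. We use the following facts from [K, §2.6 and Chapter 3]; see also [Bu, Theorem 3.3].

**(K1)** A curve $E$ has a canonical subgroup of order $p$ when $h(E)<p/(p+1)$, and not otherwise. Isogenies of degree prime to $p$ preserve $h$ and the canonical subgroup. If $C$ has order $p$ and is not canonical, then $h(E/C)=\min\big(h(E)/p,\,1/(p+1)\big)$, and $E[p]/C$ is canonical in $E/C$.

**(K2)** The canonical subgroup varies analytically on $X[r]$ for $r<p/(p+1)$. The operators
$$Ug(P)=\frac1p\sum_{C\ne\mathrm{can}}g(P/C),\qquad Vg(P)=g(P/\mathrm{can})$$
commute with the $W_m$. They send $\sum a_nq^n$ to $\sum a_{pn}q^n$ and $\sum a_nq^{pn}$ respectively. By (K1), $v_{pr}(Ug)\ge v_r(g)-1$ for $r<1/(p+1)$.

Let $\mathcal M_i$ be the module of odd functions $G/A^i$ with $G\in M_{i(p-1)}$. Let $\mathcal S_i\subset\mathcal M_i$ consist of those with constant term 0. Then $\mathcal M_0=0$, and the successive quotients are free. By Lemma 3.1 there is $e_0\in\mathcal M_1$ with constant term 1.

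Choose $e_1,e_2,\dots$ so that each $\mathcal S_i$ has an initial segment as a basis. Let $\nu_k$ be the least $i$ with $e_k\in\mathcal M_i$. By Lemma 3.1, $\mathcal S_1$ has rank $d=d_p$, and
$$(p-1)\nu_k\ge4k.\tag{3.1}$$

**(K3)** The odd analytic functions on $X[r]$ are the sums $g=\sum_{k\ge0}b_ke_k$ with $b_k\in\mathbb Q_p$ and $v(b_k)-r\nu_k\to\infty$. Moreover,
$$v_r(g)=\min_k\,(v(b_k)-r\nu_k),$$
and $v_0(g)$ is the least valuation of a $q$-coefficient of $g$.

This is the odd part of the Katz expansion, which splits into eigenspaces because the Atkin–Lehner group has order prime to $p$. Since $X\cong\mathbb P^1$ and $A$ has simple zeros modulo $p$, it is a Mittag-Leffler expansion. The same description holds for all analytic functions, using a larger basis. In particular, $v_r(g)$ is always concave in $r$.

### Contraction

Let $\mathcal B$ be the Banach space of odd analytic functions on $X[1/2]$ with constant term 0. Put
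$$\Lambda_0=\{g\in\mathcal B:v_{1/2}(g)\ge0\},\qquad\Lambda_1=\Lambda_0+\mathcal S_1,\qquad\Lambda_2=\Lambda_0+\mathcal M_1.$$
Thus $\Lambda_0$ is defined by $v(b_k)\ge\lceil\nu_k/2\rceil$, and $\Lambda_1=\Lambda_2\cap\mathcal B$.

**Lemma 3.2.** *The operator $U$ is compact on $\mathcal B$. It preserves $\Lambda_1$ and $\Lambda_2$, and $U\Lambda_0\subset p\Lambda_1$. Also $UF\in\Lambda_2$.*

*Proof.* Write $Ue_l=\sum_ku_{kl}e_k$, and put $i=\nu_k$, $j=\nu_l$. Letting $r\to1/(p+1)$ in (K2), and using that $U$ preserves integral $q$-expansions, we get
$$v(u_{kl})\ge\max\Big(0,\ \frac{pi-j}{p+1}-1\Big).\tag{3.2}$$

The function $UF$ has no pole at $\infty$, hence none at any cusp. It is therefore analytic on $X[r]$ for all $r<p/(p+1)$. Its $q$-expansion gives $v_0(UF)\ge0$. At points with $h>0$ we have $v(UF)\ge-1$, because $F$ is integral at points of good reduction. So the coefficients of $UF$ satisfy (3.2) with $j=0$.

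For $i\ge2$ we have
$$\frac{pi-2}{p+1}\ge\frac{5i-2}6>\Big\lceil\frac i2\Big\rceil .$$
If $j\le1$ and $i\ge2$, it follows that the integer $v(u_{kl})$ is at least $\lceil i/2\rceil$. Hence $UF\in\Lambda_2$ and $U\mathcal M_1\subset\Lambda_2$. As $U$ preserves constant terms, also $U\mathcal S_1\subset\Lambda_1$.

If $j\ge2$, then
$$\Big\lceil\frac j2\Big\rceil+v(u_{kl})\ \ge\ \frac j2+\frac{pi-j}{p+1}-1\ \ge\ \frac{pi-2}{p+1}.$$
So the left side is at least $\lceil i/2\rceil+1$ for $i\ge2$. It is at least 1 for $i=1$. This proves $U\Lambda_0\subset p\Lambda_1$, and the stability of $\Lambda_1$ and $\Lambda_2$ follows.

Convergence of these series on $X[1/2]$ and compactness of $U$ both follow from $\frac{pi-2}{p+1}-\lceil i/2\rceil\to\infty$. ∎

**Proposition 3.3.** *There is a monic $Q\in\mathbb Z_p[x]$, with degree and reduction as described in Theorem 2, such that*
$$U^nQ(U)\Lambda_1\subset p^n\Lambda_0\qquad(n\ge0).$$

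*Proof.* We use Serre's Fredholm theory [S]. Take the orthonormal basis of $\Lambda_1$ consisting of $e_1,\dots,e_d$ and the $p^{\lceil\nu_k/2\rceil}e_k$ with $k>d$. Then $\Lambda_0$ consists of the vectors whose first $d$ coordinates are divisible by $p$.

Put $u=U/p$. By Lemma 3.2, the first $d$ columns of $u$ have entries in $p^{-1}\mathbb Z_p$, and the other columns are integral.

Let $D(T)=\det(1-Tu)$. Coefficient by coefficient, the $(k,l)$ entry of $D(T)(1-Tu)^{-1}$ is a limit of cofactors of finite truncations of $1-Tu$. These cofactors omit column $k$. So the entry lies in $p^{-d}\mathbb Z_p[[T]]$, and it lies in $p^{1-d}\mathbb Z_p[[T]]$ if $k\le d$. Therefore
$$p^dD(T)(1-Tu)^{-1}\in\operatorname{Hom}(\Lambda_1,\Lambda_0)[[T]].\tag{3.3}$$

Let $\alpha_1,\dots,\alpha_s$ be the eigenvalues of $U$ of valuation less than 1, with multiplicity. They are integral and form a Galois-stable multiset. The Newton polygon gives
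$$D=D_1D_2,\qquad D_1=\prod_{j\le s}(1-\alpha_jT/p),\qquad D_2\in1+T\mathbb Z_p[[T]].$$
Since $D_2$ is a unit, (3.3) also holds with $D_1$ in place of $D$. Put
$$\delta=\max(d,s),\qquad Q(x)=x^{\delta-s}\prod_{j\le s}(x-\alpha_j).$$
The coefficient of $T^{n+\delta}$ in $p^dD_1(T)(1-Tu)^{-1}$ is $p^{d-\delta-n}U^nQ(U)$. As $\delta\ge d$, the inclusion follows.

*Degree.* Suppose $s\ge1$. The coefficient of $T^s$ in $\det(1-TU)$ has valuation $\sum v(\alpha_j)<s$. Up to sign it is a sum of principal minors, which are unchanged by rescaling the basis. By (3.1) and (3.2), each of these minors has valuation at least
$$\sum_{k=1}^s\Big(\frac{4k}{p+1}-1\Big)=\frac{2s(s+1)}{p+1}-s.$$
Hence $s<p$, and so $\delta<p$.

*Reduction.* Modulo $p$, only the first $d$ columns of $U$ can be nonzero. Since $A\equiv1$ and $T_p\equiv U$ on $q$-expansions, the upper left $d\times d$ block reduces to the matrix of $T_p$ on $S_p^*$. Thus
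$$T^\delta Q(1/T)\equiv\det(1-TU)\equiv\det(1-T\cdot T_p|S_p^*)\pmod p .$$
Finally, every minor of $u$ has valuation at least $-d$, so $\sum_j(1-v(\alpha_j))\le d$. If $p\nmid\det(T_p|S_p^*)$, then $d$ of the $\alpha_j$ are units, and this forces $s=d$. ∎

### The Eisenstein term

Let $R=(t/9)^p/V(t/9)$. Its $q$-expansion lies in $1+p\mathbb Z_p[[q]]$, and $R|W_2=R$, $R|W_3=R^{-1}$. So $R$ is analytic on $X[2/3]$, including at the cusps, and $v_0(R-1)\ge1$.

At points of good reduction $R$ is a unit, so $v_{2/3}(R-1)\ge0$. By concavity, $v_{1/2}(R-1)\ge1/4$. Hence
$$\mathcal E=\frac{2\log_pR}{(p-1)\log_p3}$$
is an odd analytic function on $X[1/2]$. With $\sigma^*(n)=\sum_{a\mid n,\ p\nmid a}a^{-1}$, the product formula for $t$ gives
$$\mathcal E=-4-\frac{8p}{(p-1)\log_p3}\sum_{n\ge1}\sigma^*(n)\,(q^n+q^{2n}-q^{3n}-q^{6n}).$$
Since $\sigma^*(pn)=\sigma^*(n)$, we have $U\mathcal E=\mathcal E$. Also $\mathcal E$ and $UF$ have the same constant term, so
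$$\phi:=UF-\mathcal E\in\mathcal B.$$

**Proposition 3.4.** *For all $n\ge0$ we have $U^nQ(U)\phi\in p^n\Lambda_0$.*

*Proof.* By Lemma 3.2, $(1-U)\phi=UF-U^2F$ lies in $\Lambda_2\cap\mathcal B=\Lambda_1$. Some nonzero multiple of $\phi$ lies in $\Lambda_1$, so $U^iQ(U)\phi\to0$ by Proposition 3.3. Therefore
$$U^nQ(U)\phi=\sum_{i\ge n}U^iQ(U)(1-U)\phi\in p^n\Lambda_0.\qquad∎$$

## 4. Proofs of Theorems 1 and 2 and Corollary 4

Let $N_0$ be admissible with $\varepsilon:=v(N_0)\in\{0,1\}$. Form the tower $Y_m$ of §2 for $N_0$, with $\ell=p$.

**Lemma 4.1.** *Points of $Y_m$ with $m\ge1$ have $h\le1/(p+1)$. If $\varepsilon=1$, points of $Y_0$ have $h=1/2$. For $m\ge1-\varepsilon$, the non-canonical subgroups at a point of $Y_m$ are exactly the kernels of the descending isogenies.*

*Proof.* For any endomorphism $\theta$, some $\theta+n$ with $n\in\mathbb Z$ has degree prime to $p$. So a canonical subgroup is stable under $\operatorname{End}E$. The kernel of a descending isogeny is not stable, hence not canonical. By (K1), each point of $Y_m$ with $m\ge1$ has $h\le1/(p+1)$, and its canonical subgroup is the kernel of the ascending isogeny.

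Now let $\varepsilon=1$. Points of $Y_0$ are supersingular, by Deuring's theorem. They are defined over the ring class field of $\mathcal O_{N_0}$, in which $p$ has ramification index 2. Hence $h\in\{1/2,1\}$ on $Y_0$.

Each $P\in Y_0$ has one $p$-isogeny to a point $P'\in Y_0$. Since $h(P')>1/(p+1)$, its kernel is canonical by (K1). So $h(P)<1$, which gives $h(P)=1/2$. ∎

By the lemma,
$$\sum_{Y_{m+1}}g=p\sum_{Y_m}Ug\qquad(m\ge1-\varepsilon)\tag{4.1}$$
for $g=F$ and for every $g$ analytic on $X[1/2]$. Define
$$\mu(g)=\mu_{N_0}(g)=\frac{p^\varepsilon}{2\sqrt{-N_0}}\sum_{P\in Y_{1-\varepsilon}}g(P).$$
Then
$$v(\mu(g))\ge\tfrac12\qquad(g\in\Lambda_0).\tag{4.2}$$
For $\varepsilon=1$, this holds because the prefactor has valuation $1/2$ and $v_{1/2}(g)\ge0$. For $\varepsilon=0$, (K3) gives $v_{1/(p+1)}(g)\ge\min_{i\ge1}(\lceil i/2\rceil-i/6)=2/3$.

**Proof of Theorem 2.** Take $Q_p=Q$, and put $c_m=\chi(p)^mc(p^{2m}N_0)$. As $F$ is odd, (2.1) gives $\sum_{Z_m}F=-2p^m\sqrt{-N_0}\,c_m$. Subtracting consecutive cases and iterating (4.1), we obtain
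$$c_m-pc_{m+1}=\mu(U^{m+\varepsilon}F).$$

On $Y_1$, the quotient by the canonical subgroup is the ascending map $Y_1\to Y_0$, whose fibres all have the same size. By Lemma 2.2, the average of $\log_pR$ over $Y_1$ is therefore $-2(p-1)\sqrt{-N_0}\,\mathcal L_p(N_0)\log_p3$. Using (4.1) and $U\mathcal E=\mathcal E$ in the case $\varepsilon=1$, we get in both cases
$$\mu(\mathcal E)=\frac1{2\sqrt{-N_0}}\sum_{Y_1}\mathcal E=-2|Y_1|\,\mathcal L_p(N_0)=(1-p)\Phi_p(N_0).$$
The last step uses Lemma 2.1. So the errors $\xi_m=c_m-\Phi_p(N_0)$ satisfy
$$\xi_m-p\xi_{m+1}=\mu(U^{m+\varepsilon-1}\phi)\qquad(m+\varepsilon\ge1).\tag{4.3}$$

Put $y_m=\sum_j\gamma_j\xi_{m+j}$. By (4.2), (4.3) and Proposition 3.4,
$$v(y_m-py_{m+1})\ge m+\varepsilon-\tfrac12 .$$
The $y_m$ are $p$-adically bounded, because the $c_m$ are integers. Hence
$$y_m=\sum_{i\ge0}p^i(y_{m+i}-py_{m+i+1})$$
has valuation at least $m+\varepsilon-\frac12$. But $y_m\in\mathbb Q_p$, so $v(y_m)\ge m+\varepsilon$.

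Every admissible $N$ has the form $p^{2m}N_0$, and then $m+\varepsilon=\lceil v(N)/2\rceil$. By (1.3), the difference of the two sides of (1.4) is $\chi(p)^my_m$. ∎

**Proof of Theorem 1.** Since $Q_5=Q_7=1$, Theorem 2 gives the congruence modulo $p^{\lceil v(N)/2\rceil}$. This is the claim unless $p=5$ and $v(N)$ is even.

In all cases it shows that $\chi(p)^mc(p^{2m}N)\to\Phi_p(N)$. For $p=5$, the known congruence (1.2) says that every term of this sequence is congruent to $c(N)$ modulo $5^{\kappa_5(N)}$. The same is then true of the limit. ∎

**Proof of Corollary 4.** Convergence was just shown. The algebraic $p$-adic units $\pi/\bar\pi$ and $3$ are multiplicatively independent, as their prime factorizations show. By the $p$-adic Gelfond–Schneider theorem [M], the ratio of their logarithms is transcendental. The class number factor in $\Phi_p(N)$ is nonzero by (2.2). This proves part 1.

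Applying (2.2) to $N$ and $p^2N$, and using (2.3), gives
$$\chi(\ell)\,\ell\,\Phi_p(\ell^2N)=\left(\ell+1-\left(\tfrac{-N}\ell\right)\right)\Phi_p(N).$$
Part 2 now follows from Theorem 1. ∎

## 5. Proof of Theorem 3

Let $p=7$ and $7\nmid N_0$. Then $\Lambda_0=\Lambda_1$ contains $\phi$ and is preserved by $u=U/7$. We know that $v(\xi_m)\ge m$ for all $m\ge1$. Since $c_{m+1}-c_m=\xi_{m+1}-\xi_m$, it suffices to find $N_0$ with $v(\xi_m)=m$.

**Step 1: reduction to a plane.** Let $\Lambda'=\{g\in\Lambda_0:v_0(g)\ge2\}$. Reducing the $q$-expansion of $g/7$ identifies $\Lambda_0/\Lambda'$ with $\mathcal S_2/7\mathcal S_2$. By Lemma 3.1 this is a plane over $\mathbb F_7$.

The operator $u$ preserves $\Lambda'$. Indeed, it preserves $7\Lambda_0$, and for $i=2$, $j\ge3$ the bound (3.2) gives $\lceil j/2\rceil+v(u_{kl})>2$.

For $g\in\Lambda'$ we have
$$v(\mu_{N_0}(g))\ge\min_{i\ge2}\big(\max(2,\lceil i/2\rceil)-i/8\big)=\tfrac32.$$
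So $\mu_{N_0}$ induces an additive map $\bar\mu_{N_0}:\Lambda_0/\Lambda'\to\mathbb C_7/\{z:v(z)>1\}$. By (4.3),
$$v(\xi_m)=m\iff\bar\mu_{N_0}(u^{m-1}\phi)\ne0.\tag{5.1}$$

**Step 2: $u$ is invertible on the plane.** The weight 12 cusp forms with $W_2=1$ and $W_3=-1$ are spanned by the oldform
$$\begin{aligned}G_1&=\Delta(\tau)+2^6\Delta(2\tau)-3^6\Delta(3\tau)-6^6\Delta(6\tau)\\
&=q+40q^2-477q^3-3008q^4+4830q^5-19080q^6-16744q^7+\cdots\end{aligned}$$
and the newform
$$\begin{aligned}G_2&=G_1-72F\cdot\big(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau)\big)^6\\
&=q-32q^2+243q^3+1024q^4-11730q^5-7776q^6-50008q^7+\cdots.\end{aligned}$$

Let $\mathcal Tg(P)=\frac15\sum_{|C|=5}g(P/C)$ be the weight 0 Hecke operator at 5. It commutes with $U$, and by (K1) it preserves $\Lambda_0$ and $\Lambda'$. Since $5^{11}\equiv5^{-1}\pmod7$, it acts on the plane as $T_5$ does in weight 12. Its eigenvalues $4830\equiv0$ and $-11730\equiv2$ are distinct, so $u$ preserves both eigenlines.

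Scale $A$ to have constant term 1. Then
$$A^{-2}\equiv1+7(q+6q^2+5q^4+4q^5)+O(q^7)\pmod{49}.$$
On the line of $G=\sum a_nq^n$, the eigenvalue of $u$ is one seventh of the coefficient of $q^7$ in $G/A^2$, namely
$$a_7/7+a_6+6a_5+5a_3+4a_2\pmod 7.$$
This is 5 for $G_1$ and 4 for $G_2$. Both are nonzero.

**Step 3: the case $m=1$.** We have $\log_73\equiv203\pmod{7^3}$.

For $N_0=23$, take $\pi=2+\sqrt{-23}$ and $k=3$. From $\pi^4=-7-152\sqrt{-23}$ we get
$$\log_7(\pi/\bar\pi)/\sqrt{-23}\equiv-7/6992\pmod{7^3}.$$
Hence $\Phi_7(23)=16\mathcal L_7(23)\equiv10\pmod{49}$. On the other hand, $c_1=a_f(47)=486\equiv45\pmod{49}$.

For $N_0=8$, take $\pi=1+\sqrt{-2}$ and $k=1$. From $\pi^4=-7-4\sqrt{-2}$ we get
$$\log_7(\pi/\bar\pi)/\sqrt{-8}\equiv-7/32\pmod{7^3}.$$
Hence $\Phi_7(8)=\frac83\mathcal L_7(8)\equiv39\pmod{49}$. On the other hand, $c_1=-2a_\omega(32)=-2782\equiv11\pmod{49}$.

In both cases $v(\xi_1)=1$, so $\bar\mu_{N_0}(\phi)\ne0$ by (5.1).

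**Step 4: all $m$.** Let $N_0\in\{8,23\}$. By Step 3, $\bar\mu_{N_0}$ is nonzero on the component of $\phi$ along one of the two eigenlines. Let $a$ be the eigenvalue of $\mathcal T$ on the other line. By Step 2,
$$\bar\mu_{N_0}\big((\mathcal T-a)u^{m-1}\phi\big)\ne0\qquad(m\ge1).$$

The prime 5 is inert in $\mathbb Q(\sqrt{-N_0})$, and $\chi(5)=-1$. For $N\in\{N_0,49N_0\}$ and odd $g$, the tower with $\ell=5$ therefore gives
$$5\sum_{Z(N)}\mathcal Tg=-\sum_{Z(25N)}g-\sum_{Z(N)}g.$$
This comes from an identity of divisors. Subtracting that identity for $N_0$ from the one for $49N_0$ yields, on $\mathcal B$,
$$\mu_{N_0}\circ\mathcal T=-\mu_{25N_0}-\tfrac15\mu_{N_0}.$$
So at least one of $\bar\mu_{N_0}$ and $\bar\mu_{25N_0}$ is nonzero at $u^{m-1}\phi$. By (5.1) this proves the first assertion of Theorem 3.

For odd $N_0$, the index $7^{2m}N_0$ occurs in (1.1) for both $\alpha=2m+1$ and $\alpha=2m+2$. In both cases the exponent there is $m$, so it cannot be increased. ∎

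## References

- [B+] J. Berg, A. Castillo, R. Grizzard, V. Kala, R. Moy, C. Wang, *Congruences for Ramanujan's $f$ and $\omega$ functions via generalized Borcherds products*, arXiv:1308.3454.
- [BS] J. H. Bruinier, M. Schwagenscheidt, *Algebraic formulas for the coefficients of mock theta functions and Weyl vectors of Borcherds products*, J. Algebra 478 (2017); arXiv:1607.02701.
- [Bu] K. Buzzard, *Analytic continuation of overconvergent eigenforms*, J. Amer. Math. Soc. 16 (2003), 29–55.
- [CCG1] D. Chen, R. Chen, F. Garvan, *Congruences modulo powers of 5 for the rank parity function*, arXiv:2101.01112.
- [CCG2] D. Chen, R. Chen, F. Garvan, *Congruences modulo powers of 5 and 7 for the crank and rank parity functions and related mock theta functions*, arXiv:2407.07107.
- [E] B. Edixhoven, *On the $p$-adic geometry of traces of singular moduli*, arXiv:math/0502213.
- [G] P. Guerzhoy, *Congruences for traces of singular moduli and Hurwitz–Kronecker class numbers*, arXiv:2602.19544.
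- [K] N. M. Katz, *$p$-adic properties of modular schemes and modular forms*, Lecture Notes in Math. 350 (1973), 69–190.
- [M] K. Mahler, *Über transzendente $P$-adische Zahlen*, Compositio Math. 2 (1935), 259–275.
- [S] J.-P. Serre, *Endomorphismes complètement continus des espaces de Banach $p$-adiques*, Publ. Math. IHÉS 12 (1962), 69–85.
- [Wa] M. Waldherr, *On certain explicit congruences for mock theta functions*, arXiv:1003.4433.
- [Wan] D. Wan, *Dimension variation of classical and $p$-adic modular forms*, Invent. Math. 133 (1998), 449–463.
- [W1] W. Wang, *$\ell$-adic properties of modular forms of half-integral weight with eta-quotient multipliers*, arXiv:2611.36247.
- [W2] W. Wang, *A classification of simple congruences for modular and mock modular forms of weights 1/2 and 3/2*, arXiv:2612.08983.
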